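\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TheoremA}{Theorem A}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[The equation $a^x+b^y=c^z$ with $c$ odd]
{Number of solutions to $a^x+b^y=c^z$ for odd $c$:\\ a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Styer proved that, when $a,b>1$ are coprime and $c$ is odd, the
equation $a^x+b^y=c^z$ has no more than two solutions in positive integers,
each with $z<ab/2$. We give a short proof that uses no earlier result on the
equation. Both assertions rest on one fact: apart from $3^7+10=13^3$, each
solution yields an ideal class of order exactly $2z$ in a suitable ring
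$\Z[\sqrt{-N}]$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the number of triples of positive integers $(x,y,z)$ satisfying
\begin{equation}\label{main}
a^x+b^y=c^z,
\end{equation}
where $a$, $b$, $c$ are given, and $a,b>1$ are coprime. This number is finite
by work of Mahler \cite{M}, and a theorem of Beukers and Schlickewei \cite{BS}
bounds it by an absolute constant. For odd $c$, Le \cite{Le} obtained the bound
$2^{\omega(c)+1}$, where $\omega$ counts distinct prime factors, and Scott and
Styer \cite{ScSt2} reached the sharp bound $2$. Even $c$ was treated later, by
means of linear forms in logarithms, by Hu and Le \cite{HL} and by Miyazaki and
Pink \cite{MP}.

A sketch of the argument of \cite{ScSt2} will introduce our notation and show
what there is to simplify. To a solution one attaches the number
\begin{equation}\label{gamma}
\gamma=\bigl(\sqrt{a^x}+\sqrt{-b^y}\bigr)^2=a^x-b^y+2\sqrt{-a^xb^y}.
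\end{equation}
In the ring of integers of $\Q(\gamma)$, the principal ideal $[\gamma]$ is the
$2z$-th power of an ideal $\fc$ with $\fc\overline{\fc}=[c]$. The following
result of Scott is then quoted.

\begin{TheoremA}[\cite{Sc}; Lemma 2 of \cite{ScSt2}]
Let $c>1$ be odd, with $(a,b,c)$ different from $(3,10,13)$ and $(10,3,13)$.
Then a solution of \eqref{main} is determined by the parities of $x$ and $y$
together with the pair $\{\fc,\overline{\fc}\}$.
\end{TheoremA}

Three further lemmas balance the number of possible parities against the number
of possible pairs, and a bound on $z$ is quoted from \cite{ScSt1}. A more direct
proof of Theorem~A appears in the revised version of \cite{ScSt3}. It still
depends on three lemmas of \cite{Sc} about divisibility in Lucas sequences.

We work instead in the ring $\Z[\sqrt{-N}]$, where $N$ is $ab$, $a^2b$, $ab^2$
or $a^2b^2$ according to the parities of $x$ and $y$. In this ring, one binomial
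expansion shows that the class of $\fc$ has order exactly $2z$, with a single
exception. Thus $\fc$ determines the solution, and a bound on the order of the
class is a bound on $z$. The possible pairs $\{\fc,\overline{\fc}\}$ are counted
in one step, by two cosets in a lattice of exponents. This proves the full
theorem of \cite{ScSt2}, without appeal to Theorem~A, to \cite{ScSt1}, or to the
theory of Lucas sequences.

\begin{theorem}[Scott and Styer]\label{thm}
Let $a,b>1$ be coprime integers and let $c$ be an odd integer. Then \eqref{main}
has at most two solutions in positive integers, and $z<ab/2$ in each of them.
Infinitely many such triples $(a,b,c)$ have exactly two solutions.
\end{theorem}

Several ideas in the proof are borrowed. The use of $\gamma$ and $\fc$ comes
from \cite{Sc}. There, and in \cite[Lemma 1]{ScSt3}, one studies the least power
of $\fc$ whose generator meets a divisibility condition; our choice of ring
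builds in such a condition. The numbers $s$ and $t$ of Lemma~\ref{order}, and a
comparison of sizes, also have counterparts in \cite[Lemma 1]{ScSt3}. Finding
the order of a class by showing that a generator is not a power is a classical
device, going back at least to Nagell \cite{N}. Lemma~\ref{types} is a shorter
relative of the index computation in \cite[Section 3]{ScSt3}.
Lemma~\ref{bound} follows \cite[Theorem 2]{Sc} in bounding $z$ by a class number
times a least common multiple; see \cite{St} for an account and a refinement of
that theorem.

The only result we quote is the classical correspondence between ideal classes
and reduced quadratic forms \cite[Theorems 2.8 and 7.7]{Cox}, in the following
weak form. For any positive integer $D$, the group of invertible ideals of
$\Z[\sqrt{-D}]$ modulo principal ideals has order at most the number of integer
triples $(P,Q,R)$ with
\begin{equation}\label{reduced}
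PR-Q^2=D,\qquad -P<2Q\le P\le R.
\end{equation}
It is needed only for the bound on $z$.

\section{Proof of Theorem 1}

We may suppose that \eqref{main} has a solution. Every solution for $c$ is also
a solution for $|c|$, so we may take $c\ge3$. Since $a$ and $b$ are coprime and
$c$ is odd, \eqref{main} shows that $ab$ is even and prime to $c$.

Given a solution $(x,y,z)$, write $x=x_0+2i$ and $y=y_0+2j$ with
$x_0,y_0\in\{1,2\}$, and put
\[
N=a^{x_0}b^{y_0},\qquad \OO=\Z[\sqrt{-N}].
\]
Then $ab\mid N$, the only units of $\OO$ are $\pm1$, and
$\gamma=a^x-b^y+2a^ib^j\sqrt{-N}$ lies in $\OO$. From now on square brackets
denote ideals of $\OO$, and we define
\[
\fc=[c,\gamma].
\]
We call the solution $3^7+10=13^3$ \emph{exceptional}, when $(a,b,c)$ is
$(3,10,13)$ or $(10,3,13)$.

For every solution, $(x,y)$ lies in the group
\[
L=\{(u,v)\in\Z^2: a^u\equiv\pm b^v \bmod c\}.
\]
We call the coset of $(x,y)$ in $L/2L$ the \emph{type} of the solution.

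\begin{lemma}\label{types}
At most two types occur. Solutions of the same type have the same ring $\OO$,
and their ideals $\fc$ are equal or conjugate.
\end{lemma}

\begin{proof}
As $L$ is a subgroup of $\Z^2$, the group $L/2L$ has at most four elements. The
sign in the definition of $L$ gives a homomorphism $L/2L\to\{\pm1\}$, which
takes the value $-1$ at most twice. Every solution has sign $-1$, so at most two
types occur.

Modulo $c$ we have $\gamma\equiv 2a^x+2a^ib^j\sqrt{-N}$, and $2a^ib^j$ is
invertible. Hence
\[
\fc=[c,\,k+\sqrt{-N}],\qquad\text{where } k\equiv a^{x_0}a^ib^{-j}\bmod c.
\]
Adding $2(u,v)$ to $(x,y)$, with $(u,v)\in L$, leaves $x_0$, $y_0$ and $N$
unchanged and multiplies $k$ by $a^ub^{-v}\equiv\pm1$. So it fixes or conjugates
$\fc$.
\end{proof}

\begin{lemma}\label{power}
We have $\fc^{2z}=[\gamma]$. In particular, $\fc$ is invertible.
\end{lemma}

\begin{proof}
Since $c^{2z}=\gamma\overline\gamma$, we have $\fc^{2z}\subseteq[\gamma]$. The
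integer $\gamma+\overline\gamma=2(a^x-b^y)$ is congruent to $4a^x$ modulo $c$,
so it is prime to $\gamma\overline\gamma$. Thus
$[\overline\gamma,\gamma]=\OO$, and so $[\overline\gamma,\gamma^{2z-1}]=\OO$.
Multiplying by $\gamma$ gives
$[\gamma]=[c^{2z},\gamma^{2z}]\subseteq\fc^{2z}$.
\end{proof}

\begin{lemma}\label{order}
Unless the solution is exceptional, the class of $\fc$ has order exactly $2z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{power} the order divides $2z$. Suppose it is smaller. Then
$\fc^{2z/\ell}$ is principal for some prime $\ell\mid 2z$, so that
\[
\gamma=\pm\beta^\ell,\qquad \beta=X+Y\sqrt{-N}\in\OO .
\]
If $\ell=2$, absolute values and real parts give $a^x+b^y=X^2+NY^2$ and
$a^x-b^y=\pm(X^2-NY^2)$. Then $NY^2$ equals $a^x$ or $b^y$, which is impossible
because $ab\mid N$.

So $\ell=2r+1$ is odd, and we may absorb the sign into $\beta$. Put
$C=c^{z/\ell}$, so that $X^2+NY^2=C^2$. Here $X$ is odd because $N$ is even, and
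$Y\ne0$ because $\gamma$ is not real. Hence $s=(C+X)/2$ and $t=(C-X)/2$ are
positive integers, with
\[
s+t=C,\qquad 4st=NY^2,\qquad \beta=(\sqrt s\pm\sqrt{-t})^2 .
\]
By \eqref{gamma}, $\sqrt{a^x}+\sqrt{-b^y}=\pm(\sqrt s\pm\sqrt{-t})^\ell$.
Comparing real and imaginary parts, we obtain
\begin{equation}\label{split}
a^x=sU^2,\qquad b^y=tV^2,
\end{equation}
where $U$ and $V$ are the integers
\begin{equation}\label{UV}
\begin{aligned}
U&=\ell(-t)^r+\tbinom{\ell}{3}s(-t)^{r-1}+\dots+s^r,\\
V&=\ell(-s)^r+\tbinom{\ell}{3}t(-s)^{r-1}+\dots+t^r.
\end{aligned}
\end{equation}

The product $st$ is divisible by the odd part of $ab$, since $4st=NY^2$, and it
is even, since $s+t$ is odd. By \eqref{split}, $t$ is prime to $a$. So $s$ is
divisible by the odd part of $a$ and by every prime factor of $a$. Now a prime
factor of $U$ divides $a$, hence divides $s$ but not $t$, and hence equals
$\ell$ by \eqref{UV}. Thus $|U|$ is a power of $\ell$, and $|U|=1$ unless
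$\ell\mid a$. The same holds for $V$ and $b$.

By symmetry we may suppose that $\ell\nmid b$, so that $V=\pm1$. Then
$C^\ell=sU^2+t\le CU^2$, which gives
\begin{equation}\label{size}
|U|\ge C>s.
\end{equation}
So $\ell$ divides $U$, and therefore divides $a$ and $s$ but not $t$. Now
\eqref{size} gives $|U|>\ell$, whence $\ell^2\mid U$. Reducing \eqref{UV} modulo
$\ell^2$, we find
\[
\tbinom{\ell}{3}s\equiv \ell t\not\equiv0 \bmod \ell^2 .
\]
As $\ell\mid\binom{\ell}{3}$ for $\ell>3$, this forces $\ell=3$ and $9\nmid s$.
The odd part of $a$ divides $s$, so $a=3a_1$ with $3\nmid a_1$, and
\eqref{split} gives $s=3a_1^x$ and $U^2=3^{x-1}$. By \eqref{size},
$a_1^x<|U|<2^x$. Hence $a_1=1$ and $a=s=3$.

Finally, $V=t-9=\pm1$ leaves $t=8$ or $t=10$, for which $U=3-3t$ is $-21$ or
$-27$. Since $|U|$ is a power of $3$, we have $t=10$. Then $a^x=3^7$, $b^y=10$
and $c^{z/3}=13$, so the solution is exceptional.
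\end{proof}

\begin{lemma}\label{bound}
The class of $\fc$ has order at most $8ab/9$.
\end{lemma}

\begin{proof}
Put $f=a^{x_0-1}b^{y_0-1}$ and $D=ab/f$, so that $N=Df^2$ and $\gcd(D,f)=1$. Let
$\OO'=\Z[\sqrt{-D}]$; then $\OO=\Z+f\OO'$. Let $h$ be the class number of
$\OO'$, and let $m$ be the exponent of the group
\[
G=(\OO'/f\OO')^\times/(\Z/f\Z)^\times .
\]
We show that $\fc^{hm}$ is principal, and then estimate $h$ and $m$.

Write $\fc^h\OO'=\delta\OO'$. As $\delta$ divides $c^h$, it is invertible modulo
$f$, so $\delta^m\in\Z+f\OO'=\OO$. An ideal $\fa$ of $\OO$ that contains a
rational integer $n$ prime to $f$ satisfies $\fa=\fa\OO'\cap\OO$, because for
$\xi$ in the intersection both $f\xi$ and $n\xi$ lie in $\fa$. This applies to
$\fc^{hm}$ with $n=c^{hm}$, and to $[\delta^m]$ with $n=|\delta|^{2m}$. These
two ideals generate the same ideal of $\OO'$, so $\fc^{hm}=[\delta^m]$.

In \eqref{reduced} we have $D\ge 3P^2/4$, so
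$1\le P\le M=\lfloor\sqrt{4D/3}\rfloor$. For each $P$ there are $P$ candidates
for $Q$, and $P$, $Q$ determine $R$. If $P\ge2$, one of the candidates $Q=0$ and
$Q=1$ fails, since $P$ cannot divide both $D$ and $D+1$. Hence
\[
h\le 1+M(M-1)/2\le\max(1,M^2/2)\le\max(1,2D/3).
\]

By the Chinese remainder theorem, $G$ is a direct product with one factor for
each prime power $p^e\,\|\,f$. An element $X+Y\sqrt{-D}$ is invertible modulo
$p^e$ exactly when $p\nmid X^2+DY^2$. So this factor has order
$p^{e-1}(p+1-\rho)$, where $\rho$ is the number of square roots of $-D$ modulo
$p$. We have $\rho=1$ for $p=2$, and $\rho=0$ or $2$ for odd $p$. Each of these
orders is therefore even and at most $4p^e/3$. Taking their least common
multiple, we get
\[
m\le 2\prod_{p^e\|f}\frac{2p^e}{3}=2\Bigl(\frac23\Bigr)^{\omega(f)}f .
\]
Since $m=1$ when $f=1$, we always have $m\le 4f/3$.

If $D\ge2$, then $hm\le(2D/3)(4f/3)=8ab/9$. If $D=1$, then $h=1$ and $f=ab$ has
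at least two distinct prime factors, so again $hm\le 8ab/9$.
\end{proof}

We can now prove the first sentence of the conclusion of Theorem~\ref{thm}. For
a solution that is not exceptional, Lemmas~\ref{order} and~\ref{bound} give
$z\le4ab/9<ab/2$. For the exceptional solution, $z=3<15=ab/2$.

Next let $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ be solutions of the same type,
neither of them exceptional. By Lemma~\ref{types} their ideals are equal or
conjugate, so their classes have the same order, and $z_1=z_2$ by
Lemma~\ref{order}. By Lemma~\ref{power} their numbers $\gamma$ then agree up to
sign and conjugation. Comparing imaginary parts gives
$a^{x_1}b^{y_1}=a^{x_2}b^{y_2}$, so the two solutions coincide. As at most two
types occur, \eqref{main} has at most two solutions, provided that none is
exceptional.

There remains, up to symmetry, $(a,b,c)=(3,10,13)$. Modulo $13$ we have
$10\equiv-3$, and $3$ has order $3$. So $L=\{(u,v):3\mid u-v\}$, and every
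solution has $y$ odd and $3\mid x-y$. If $x$ were even, we would have
$x\equiv y+3\bmod 6$ and
\[
13^z=3^x+10^y\equiv3^y(3^3+1)\equiv0\bmod 7,
\]
which is false. Hence $x$ is odd and $(x,y)\in(1,1)+2L$. Only one type occurs,
so there is at most one solution besides the exceptional one.

\section{Triples with exactly two solutions}

For the last assertion of Theorem~\ref{thm} we use the family given in
\cite{ScSt2}. For each $n\ge2$,
\[
2+(2^n-1)=2^n+1,\qquad 2^{n+2}+(2^n-1)^2=(2^n+1)^2 .
\]
So $(a,b,c)=(2,2^n-1,2^n+1)$ has two solutions, and by Section~2 it has no
others. This completes the proof of Theorem~\ref{thm}. \qed

\medskip

The triple $(3,10,13)$ also has exactly two solutions, $(1,1,1)$ and $(7,1,3)$.
They have the same type, so the class of $\fc$ has order $2$ for both. The
exception in Lemma~\ref{order} therefore cannot be removed.

Scott and Styer \cite{ScSt2} conjecture a complete list of the triples with more
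than one solution. The argument above does not settle that conjecture for odd
$c$, since it gives no relation between solutions of different types.

\end{document}
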